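# Optimal bounds for Bézout's polynomial identity and for the corona theorem in rational de Branges–Rovnyak spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pointwise inequality for the minimal solutions of $AR+BS=1$ that is an equality in suitable cases in every degree. We then determine the optimal bound in the Bézout theorem of Fricain, Hartmann, Ross and Timotin, up to constants, simultaneously in the roots of $A$, the degree of $B$ and the separation $\delta$. Finally, we lower the bound $\delta^{-m-2}\log(1/\delta)$ in their corona theorem to the optimal $\delta^{-m-1/2}$ for $m\ge2$, and to $\delta^{-2}\log(1/\delta)$ for $m=1$.

## 1. Introduction

For a polynomial $p$, let $\|p\|$ be the largest modulus of a coefficient. The norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ refer to normalized measure on $\mathbb T=\partial\mathbb D$.

Let $A,B\in\mathbb C[z]$ be coprime, with roots $\alpha_i$ and $\beta_j$ listed with multiplicity, and let $N=\deg A\ge1$. The *minimal solutions* are the unique polynomials $R,S$ with
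$$AR+BS=1,\qquad \deg R<\deg B,\quad \deg S<\deg A .$$

### Previous results

To my knowledge, the best known estimates are the following three, all due to Fricain, Hartmann, Ross and Timotin.

**(I)** [1, main Bézout theorem] Let $A$ be monic, with largest root multiplicity $m$. If $\deg B\le K$, $\|B\|\le1$ and all $|B(\alpha_i)|\ge\delta$, then $\|R\|+\|S\|\le C(A,K)\,\delta^{-m}$. The dependence on $A$ and $K$ is not determined.

**(II)** [2, main theorem] If $\deg B=K$, $\|A\|,\|B\|\le1$, and all $|B(\alpha_i)|$ and $|A(\beta_j)|$ are at least $\delta$, then $\|R\|,\|S\|\le C(N,K)\,\delta^{-2}$.

**(III)** [1, §6] In the multiplier algebra of a rational de Branges–Rovnyak space, the corona problem has solutions of norm $O(\delta^{-m-2}\log(1/\delta))$, in the notation introduced before Theorem 3. The case $m=1$ was first treated by Luo [3].

We improve all three.

### An exact inequality

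**Theorem 1.** *Let $\deg A=N\ge1$ and $\deg B=K\ge1$. Suppose $|B(\alpha_i)|\ge\delta>0$ and $|A(\beta_j)|\ge\varepsilon>0$ for all $i,j$. Then for every $z\in\mathbb C$,*
$$
|S(z)|\le\frac1\delta\sum_{\substack{n_1,\dots,n_K\ge0\\ n_1+\dots+n_K\le N-1}}\ \prod_{j=1}^K\left|\frac{A(z)}{A(\beta_j)}\right|^{n_j/N}
\le\frac1\delta\sum_{k=0}^{N-1}\binom{K+k-1}{k}\left(\frac{|A(z)|}{\varepsilon}\right)^{k/N}. \tag{1}
$$
*The first inequality is an equality if $A=z^N$, all $\beta_j>0$, $\delta=|B(0)|$ and $z\ge0$. So is the second if all $\beta_j^N=\varepsilon$.*

Here $0^0=1$. Thus (1) gives the exact maximum of $|S(z)|$ for every prescribed set of values $N,K,\delta,|A(\beta_j)|,|A(z)|$. Exchanging $A$ and $B$ gives the bound for $R$.

**Corollary.** *Under the hypotheses of (II), with $\delta\le1$,*
$$
\|S\|\le\sqrt{N+1}\binom{N+K-1}{K}\delta^{-2+1/N},\qquad
\|R\|\le\sqrt{K+1}\binom{N+K-1}{N}\delta^{-2+1/K}.
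$$
*Both exponents are optimal for every pair $(N,K)$.*

### The optimal form of (I)

Let $\Gamma(A,K,\delta)$ be the supremum of $\|R\|+\|S\|$ over all $B$ allowed in (I). Put
$$
\kappa(\zeta)=\frac1{K^{-1}+\big|1-|\zeta|\big|},\qquad \mu(\zeta)=\max(1,|\zeta|)^K,\qquad \rho_i=\frac{\delta}{\kappa(\alpha_i)^2\mu(\alpha_i)} .
$$

**Theorem 2.** *Let $A$ be monic of degree $N$, with all $|\alpha_i|\le M$, where $M\ge1$. For all $K\ge1$ and $0<\delta\le\delta_0(N,M)$,*
$$
\Gamma(A,K,\delta)\asymp\frac1\delta\,\max_{i}\frac{\kappa(\alpha_i)}{\prod_{l\ne i}\big(\rho_i+|\alpha_i-\alpha_l|\big)}, \tag{2}
$$
*with constants depending only on $N$ and $M$. The upper bound holds for all $\delta\le1$.*

Formula (2) is uniform as roots of $A$ collide or cross $\mathbb T$. For fixed $A$, whose root $\alpha$ has multiplicity $m_\alpha$, it becomes
$$
\Gamma(A,K,\delta)\asymp_A\max_\alpha\frac{w_\alpha(K)}{\delta^{m_\alpha}},\qquad
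w_\alpha(K)=\begin{cases}1,&|\alpha|<1,\\ K^{2m_\alpha-1},&|\alpha|=1,\\ |\alpha|^{(m_\alpha-1)K},&|\alpha|>1.\end{cases}
$$
This contains (I) and gives the true growth of its constant in $K$.

### The optimal corona exponent

Let $b$ be a rational function with $\|b\|_{H^\infty}=1$ that is not a finite Blaschke product. Let $\xi_j$ be the zeros on $\mathbb T$ of its Pythagorean mate, with multiplicities $m_j$. Put
$$a=\prod_j(z-\xi_j)^{m_j},\qquad m=\max_j m_j.$$

We use the following description from [1, §§5–6]. An $\ell^2$-valued analytic function $\Phi$ defines a bounded column multiplier $M_\Phi$ of $\mathcal H(b)$ exactly when it is bounded and $\Phi=P+a\widetilde\Phi$, where $P$ is a polynomial with $\deg P<\deg a$ and $\widetilde\Phi\in H^2(\ell^2)$. Moreover,
$$
\|\Phi\|_\infty\le\|M_\Phi\|\asymp_b\|\Phi\|_a:=\|\Phi\|_\infty+\|P\|_2+\|\widetilde\Phi\|_2 .
$$

Write $\Phi\cdot G=\sum_j\Phi_jG_j$. Let $\mathfrak c_b(\delta)$ be the supremum of $\inf\{\|M_G\|:\Phi\cdot G=1\}$ over all $\Phi$ with $\|M_\Phi\|\le1$ and $|\Phi|\ge\delta$ on $\mathbb D$. Let $\mathfrak c(\delta)$ be the same quantity for $H^\infty$.

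**Theorem 3.** *For small $\delta$, with constants depending only on $b$,*
$$
\mathfrak c_b(\delta)\asymp\delta^{-m-1/2}\quad(m\ge2),\qquad\quad
\mathfrak c(C\delta)\le\mathfrak c_b(\delta)\lesssim\delta^{-2}\log(1/\delta)\quad(m=1).
$$

Treil [4] showed that the bound for $\mathfrak c(\delta)$ cannot be better than $\delta^{-2}\log\log(1/\delta)$. So the exponent is optimal for $m=1$ too. I do not settle the logarithm in that case. Any improvement of it would also improve Uchiyama's bound $\mathfrak c(\delta)\lesssim\delta^{-2}\log(1/\delta)$ in Carleson's theorem.

The three proofs are independent, and auxiliary notation is local to each section.

## 2. Proof of Theorem 1

We expand $S/A$ as a sum over a triangulation of a product of two simplices, and choose the triangulation to fit the distances between the roots.

Let $I=\{1,\dots,N\}$ and $J=\{0,\dots,K\}$, regarded as disjoint vertex sets. A *tree* means a spanning tree $T\subset I\times J$ of the complete bipartite graph. It has $N+K$ edges. Write $d_i+1$ and $n_j+1$ for the degrees in $T$ of $i\in I$ and $j\in J$. Then
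$$\sum_{i\in I}d_i=K,\qquad\sum_{j\in J}n_j=N-1. \tag{3}$$

The ingredients of the next lemma are known. See Postnikov [6, §12] for the triangulations and their degree vectors, and [7, 8] for rational identities obtained by subdividing cones. We include a proof.

**Lemma 4.** *For every real matrix $(h_{ij})_{I\times J}$ there is a family $\mathcal T$ of trees with the following properties.*

*(a) As rational functions of variables $a_i,b_j$,*
$$\sum_{i\in I}\frac1{\prod_{l\ne i}(a_l-a_i)\prod_{j\in J}(a_i+b_j)}=\sum_{T\in\mathcal T}\ \prod_{(i,j)\in T}\frac1{a_i+b_j}.$$

*(b) Distinct trees in $\mathcal T$ have distinct vectors $(n_j)_{j\in J}$.*

*(c) If $T\in\mathcal T$ and a nonnegative matrix $(t_{ij})$ has row sums $d_i+1$ and column sums $n_j+1$, then $\sum t_{ij}h_{ij}\le\sum_{(i,j)\in T}h_{ij}$.*

*Proof.* There are finitely many families, (a) and (b) do not involve $h$, and (c) is a closed condition on $h$. So we may assume $h$ is generic, in the sense that its alternating sum around every cycle is nonzero.

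Call $(u,v)\in\mathbb R^I\times\mathbb R^J$ a *potential* if $u_i+v_j\ge h_{ij}$ for all $i,j$. By genericity, the edges where equality holds form a forest. Let $\mathcal T$ consist of those equality forests that are spanning trees.

(c) With a potential for $T$,
$$\sum t_{ij}h_{ij}\le\sum_i(d_i+1)u_i+\sum_j(n_j+1)v_j=\sum_Th_{ij}.$$

(b) Let $T,T'\in\mathcal T$ have the same degrees on $J$, with potentials $(u,v)$ and $(u',v')$. Add a constant to $v'$ and subtract it from $u'$ so that $v\ge v'$ and $J_0=\{j:v_j=v'_j\}$ is nonempty. Since $u_i=\max_j(h_{ij}-v_j)$, and likewise for $u'$, we have $u\le u'$.

If $(i,j)\in T'$ and $j\in J_0$, then
$$h_{ij}\le u_i+v_j\le u'_i+v'_j=h_{ij}.$$
Hence $u_i=u'_i$ and $(i,j)\in T$. Since the degrees agree, $T$ and $T'$ have the same edges at $J_0$. Let $I_0$ be the set of other endpoints of these edges.

For $i\in I_0$ and $j\notin J_0$ we have $u_i+v_j>u'_i+v'_j\ge h_{ij}$, so $(i,j)\notin T$. Thus no edge of $T$ leaves $I_0\cup J_0$. As $T$ is connected, $J_0=J$, and so $T=T'$.

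(a) Let
$$V=\Big\{(x,y)\in\mathbb R^I\times\mathbb R^J:\sum x_i=\sum y_j\Big\},$$
and let $\mathcal C$ be its cone of nonnegative vectors. Let $g_{ij}\in V$ have $x_i=y_j=1$ and all other entries zero. Removing leaves one at a time shows that, for any tree $T$, the vectors $g_{ij}$ with $(i,j)\in T$ form a basis of the integer lattice of $V$. Let $\mathcal C_T$ be the cone they generate.

For $(x,y)\in\mathcal C$, maximize $\sum t_{ij}h_{ij}$ over the nonempty compact set of $t\ge0$ with $\sum t_{ij}g_{ij}=(x,y)$. By linear programming duality, a maximizer is supported on the equality forest of some potential. Unless $(x,y)$ lies in one of finitely many proper subspaces, this forest is a tree. So the cones $\mathcal C_T$, $T\in\mathcal T$, cover $\mathcal C$ up to a null set.

If $(x,y)\in\mathcal C_T$ and $(u,v)$ is a potential for $T$, the maximum equals $u\cdot x+v\cdot y$. It is attained exactly by the feasible $t$ supported on $T$. If $(x,y)$ is also interior to $\mathcal C_{T'}$, with $T'\in\mathcal T$, some maximizer has support $T'$, so $T'=T$. Thus the cones have disjoint interiors.

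Take $a_i,b_j>0$ with the $a_i$ distinct. Integrate $e^{-a\cdot x-b\cdot y}$ over $\mathcal C$, normalizing measure so that the lattice has covolume one. Summing over the cones $\mathcal C_T$ gives the right side of (a).

Alternatively, use the lattice coordinates $x_1,\dots,x_{N-1},y_0,\dots,y_K$. Integration in $x$ gives the convolution of the functions $e^{-a_is}\mathbf 1_{s\ge0}$ at $s=\sum y_j$, which is
$$\sum_i\frac{e^{-a_is}}{\prod_{l\ne i}(a_l-a_i)}.$$
Integration in $y$ then gives the left side of (a). ∎

**Proof of Theorem 1.** By homogeneity, take $A=\prod_i(z-\alpha_i)$, $B=\prod_j(\beta_j-z)$ and $\delta=\min|B(\alpha_i)|$. By Cramer's rule, $S$ depends continuously on the roots. So we may assume that the $\alpha_i$ are distinct and that $A(z)\ne0$.

Put $\beta_0=z$ and apply Lemma 4 with
$$h_{ij}=\log|\beta_j-\alpha_i|.$$
Since $S(\alpha_i)=1/B(\alpha_i)$, Lagrange interpolation and (a), with $a_i=-\alpha_i$ and $b_j=\beta_j$, give
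$$
\frac{S(z)}{A(z)}=\sum_i\frac1{A'(\alpha_i)(z-\alpha_i)B(\alpha_i)}=\sum_{T\in\mathcal T}\ \prod_{(i,j)\in T}\frac1{\beta_j-\alpha_i}. \tag{4}
$$

Fix $T\in\mathcal T$ and set
$$t_{i0}=\frac{n_0+1}N,\qquad t_{ij}=\frac{d_i}K+\frac{n_j}N\quad(j\ge1).$$
By (3), this matrix has row sums $d_i+1$ and column sums $n_j+1$. Hence (c) gives
$$
\prod_{T}|\beta_j-\alpha_i|\ \ge\ \prod_i|B(\alpha_i)|^{d_i/K}\cdot|A(z)|^{(n_0+1)/N}\prod_{j\ge1}|A(\beta_j)|^{n_j/N}
\ \ge\ \delta\,|A(z)|\prod_{j\ge1}\left|\frac{A(\beta_j)}{A(z)}\right|^{n_j/N}.
$$
Insert this in (4). By (b) and (3), the vectors $(n_1,\dots,n_K)$ are distinct and have sum at most $N-1$. This proves the first inequality in (1). The second follows by counting the vectors with sum $k$.

If $A=z^N$, then $S$ is the Taylor polynomial of degree $N-1$ of
$$1/B=B(0)^{-1}\prod_j(1-z/\beta_j)^{-1}.$$
This gives the stated equality cases. ∎

**Proof of the Corollary.** Integrate (1) over $\mathbb T$ with $\varepsilon=\delta$. Use $\|S\|\le\|S\|_1$, the bound $\int_{\mathbb T}|A|^{k/N}\le\|A\|_2^{k/N}\le\sqrt{N+1}$, and
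$$\sum_{k<N}\binom{K+k-1}k=\binom{N+K-1}K.$$

For optimality, take $A=z^N$ and $B=2^{-K}t^{N-1}(t-z)(1-z)^{K-1}$ with $0<t<1$. The hypotheses hold with $\delta=2^{-K}t^N$, and the coefficient of $z^{N-1}$ in $S$ is at least $t^{1-2N}$. The claims for $R$ follow by symmetry. ∎

Exponential growth of the constants is unavoidable. For $A=2^{-N}(1+z)^N$ and $B=2^{-N}(1-z)^N$ we have $\delta=1$, but $R(0)+S(0)=2^N$.

## 3. Proof of Theorem 2

In this section, constants depend only on $N$ and $M$. Put
$$\omega=\kappa^2\mu,\qquad \Pi_i=\prod_{l=1}^N\big(\rho_i+|\alpha_i-\alpha_l|\big).$$
The $i$-th quantity on the right of (2) is
$$\frac{\kappa(\alpha_i)\rho_i}{\delta\,\Pi_i}=\frac1{\kappa(\alpha_i)\mu(\alpha_i)\Pi_i}. \tag{5}$$

### Three elementary estimates

For $|\alpha|\le M$ we have $\kappa(\alpha)\ge1/(M+1)$. With $c_0=1/(2M+2)$, we claim that
$$
|\zeta-\alpha|\le\frac{c_0}{\omega(\alpha)}\quad\Longrightarrow\quad|\zeta|\le2M,\quad\kappa(\zeta)\asymp\kappa(\alpha),\quad\mu(\zeta)\asymp\mu(\alpha). \tag{6}
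$$
Indeed, the hypothesis gives $|\zeta-\alpha|\le1/(2\kappa(\alpha)\mu(\alpha))\le M$. Since $1/\kappa$ is 1-Lipschitz, the first two claims follow. If $|\alpha|\le1$, then $|\zeta|\le1+1/K$, so $1\le\mu(\zeta)\le e$. If $|\alpha|>1$, Bernoulli's inequality gives $\kappa(\alpha)\mu(\alpha)\ge K$. Then $|\zeta-\alpha|\le1/(2K)$, and $\log\mu$ is $K$-Lipschitz. This proves (6).

Next, $\min\big(K,|1-|\zeta||^{-1}\big)\le2\kappa(\zeta)$. Summing a geometric series therefore gives
$$|p(\zeta)|\le2\kappa(\zeta)\mu(\zeta)\|p\|\qquad(\deg p<K). \tag{7}$$

Finally, write $p_\zeta(z)=(p(z)-p(\zeta))/(z-\zeta)$. If $B=\sum_{k\le K}b_kz^k$, the coefficient of $z^j$ in $B_\zeta$, for $j<K$, is
$$\sum_{k>j}b_k\zeta^{k-j-1}=\zeta^{-j-1}B(\zeta)-\sum_{k\le j}b_k\zeta^{k-j-1}.$$
Use the left side for $|\zeta|\le1$ and the right side for $|\zeta|>1$. This gives
$$\|B_\zeta\|\le2\kappa(\zeta)+|B(\zeta)|\qquad(\|B\|\le1). \tag{8}$$

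### Upper bound

Let $B$ be as in (I), with $\delta\le1$. Let $D_i$ be the closed disc with centre $\alpha_i$ and radius $c\rho_i$, where $c\le c_0/2$.

We claim that $|B|\ge\delta/2$ on $D_i$ if $c$ is a small enough constant. Since $B'(\zeta)=B_\zeta(\zeta)$, estimates (6)–(8) give $|B'|\le C\omega(\alpha_i)$ at all points of $D_i$ where $|B|\le1$. Here $C$ does not depend on $c$. If the claim failed, some radial segment in $D_i$ would have $|B|\le\delta$ throughout, with $|B|=\delta$ at one end and $|B|=\delta/2$ at the other. Then $\delta/2\le C\omega(\alpha_i)c\rho_i=Cc\delta$, which is false for small $c$.

Let $\gamma$ be the oriented boundary of $\bigcup D_i$. By decreasing $c$ slightly, we may assume that no two distinct circles are tangent. As in [2], we use contour integrals:
$$
S=\frac1{2\pi\mathrm i}\int_\gamma\frac{A_\zeta\,d\zeta}{A(\zeta)B(\zeta)},\qquad
R=-\frac1{2\pi\mathrm i}\int_\gamma\frac{B_\zeta\,d\zeta}{A(\zeta)B(\zeta)}. \tag{9}
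$$
These polynomials have the required degrees. For $z$ interior to $\bigcup D_i$ they satisfy
$$
(AR+BS)(z)=\frac{B(z)}{2\pi\mathrm i}\int_\gamma\frac{d\zeta}{(\zeta-z)B(\zeta)}-\frac{A(z)}{2\pi\mathrm i}\int_\gamma\frac{d\zeta}{(\zeta-z)A(\zeta)}=1-0.
$$
The last integral vanishes because its integrand is $O(\zeta^{-2})$ and all its poles are enclosed. So (9) gives the minimal solutions.

Let $\zeta\in\gamma\cap\partial D_i$. If $|\alpha_i-\alpha_l|>2c\rho_i$, then $|\zeta-\alpha_l|\ge|\alpha_i-\alpha_l|/2$. Otherwise $\rho_l\asymp\rho_i$ by (6), and $|\zeta-\alpha_l|\ge c\rho_l$. In both cases $|\zeta-\alpha_l|\gtrsim\rho_i+|\alpha_i-\alpha_l|$. Together with (6) and (8), this yields
$$|A(\zeta)|\gtrsim\Pi_i,\qquad\frac{\|A_\zeta\|+\|B_\zeta\|}{|B(\zeta)|}\lesssim\frac{\kappa(\alpha_i)}\delta .$$
The length of $\gamma\cap\partial D_i$ is $O(\rho_i)$. Its contribution to (9) is therefore at most a constant times (5). Summing over $i$ proves the upper bound.

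### Lower bound

Fix $\alpha=\alpha_i$. We first construct a polynomial $Q$ with
$$\deg Q\le K,\qquad\|Q\|\le\tfrac12,\qquad Q(\alpha)=0,\qquad|Q'(\alpha)|\gtrsim\omega(\alpha).$$

If $|\alpha|\le1$, rotate so that $\alpha=r\in[0,1]$. Let $n=\lceil\kappa(r)/2\rceil$ and
$$Q=\tfrac12(z^n-r^n)(1+z+\dots+z^{n-1}).$$
Then $2n-1\le K$ and $r^{n-1}\ge1-(n-1)(1-r)\ge\frac12$. Hence $Q'(r)\ge n^2/8\ge\kappa(r)^2/32$.

If $|\alpha|>1$, let $Q_1$ be the polynomial just constructed for $1/\alpha$, and put $Q=z^KQ_1(1/z)$. This works because $|Q'(\alpha)|=|\alpha|^{K-2}|Q_1'(1/\alpha)|$ and $\kappa(1/\alpha)\ge\kappa(\alpha)$.

By Cauchy's estimate, there is a constant $L$ such that $\max|Q|\ge2N\delta$ on the disc $|\zeta-\alpha|\le L\rho_i$. Since $Q(\alpha)=0$, the function $|Q|$ takes each of the $N+1$ values $0,2\delta,\dots,2N\delta$ on this disc. One of them, say $|Q(\beta)|$, is at distance at least $\delta$ from all $N$ numbers $|Q(\alpha_l)|$.

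Take $\delta_0=\min(1/(4N),c_0/L)$ and $B=Q-Q(\beta)$. Then $\|B\|\le1$ and all $|B(\alpha_l)|\ge\delta$. Since $B(\beta)=0$,
$$|R(\beta)|=1/|A(\beta)|\gtrsim1/\Pi_i.$$
By (6) and (7), $\|R\|\gtrsim1/(\kappa(\alpha_i)\mu(\alpha_i)\Pi_i)$, which is (5). ∎

## 4. Proof of Theorem 3

As in [1, 3], we correct an approximate solution by means of an $H^\infty$ solution. The gain has two sources. The $H^\infty$ solution is chosen small where $\Phi$ is small, and the approximate solution is chosen with uniformly bounded error.

### A localized $H^\infty$ solution

The next lemma rests on a quantitative special case of Treil's ideal theorem [5]. We need the dependence on $t$, so we give a proof. It follows Wolff's method, with Uchiyama-type weights and the square-root device of [5].

**Lemma 5.** *Let $\Phi\in H^\infty(\ell^2)$ satisfy $\delta\le|\Phi|\le1$ on $\mathbb D$, and let $0<t\le1$. There is $E\in H^\infty(\ell^2)$ with $\Phi\cdot E=1$ and*
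$$|E|\le8t^{-1}\delta^{-2-t}|\Phi|^{1+t}\quad\text{a.e. on }\mathbb T.$$

*Proof.* Let $O$ be outer with $|O|=|\Phi|$ on $\mathbb T$. Put $F=\Phi/O$ and $\sigma=(\delta/O)^{1+t/2}$. Then $0<|F|\le1$ and $|\sigma|^2\le|F|^{2+t}$ in $\mathbb D$.

It suffices to find an analytic $X$ with $F\cdot X=\sigma^2$ and $|X|\le8/t$, for then $E=X/(O\sigma^2)$ works. By dilation and normal families, we may assume that $F$ and $\sigma$ are analytic near $\overline{\mathbb D}$ and that $F$ has no zeros there.

Let $d\nu=\frac2\pi\log\frac1{|z|}\,dx\,dy$. Green's formula reads $\int\partial\bar\partial u\,d\nu=\int_{\mathbb T}u-u(0)$. For real $\phi$ and analytic Hilbert-space-valued $v$,
$$\partial\bar\partial(e^\phi|v|^2)=e^\phi\big(|v'+v\,\partial\phi|^2+|v|^2\,\partial\bar\partial\phi\big). \tag{10}$$

Put $\lambda=\partial\bar\partial\log|F|^2\ge0$. For scalar or vector $k\in H^2$, put $Y_k=\sigma k/|F|^2$, so that $|F|^2|Y_k|^2\le|F|^t|k|^2$. Then
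$$
\int\lambda|F|^2|Y_k|^2d\nu\le\frac2t\|k\|_2^2,\qquad\int|F|^2|\partial Y_k|^2d\nu\le\frac3t\|k\|_2^2. \tag{11}
$$
For the first bound, integrate (10) with $e^\phi=|F|^t$ and $v=k$. For the second, take $e^\phi=|F|^{-2}$ and $v=\sigma k$. This bounds the second integral by $\|k\|_2^2$ plus the first. These computations apply to polynomials $k$, and Fatou's lemma extends them to $H^2$.

Let $\mathcal A$ be the Hilbert space of antisymmetric Hilbert–Schmidt matrices, and let $W=(F_jF_l'-F_lF_j')_{j,l}$. Then $W$ is analytic with values in $\mathcal A$, and
$$|W|^2=2\lambda|F|^4,\qquad\bar\partial\big(\overline F/|F|^2\big)=-\overline WF/|F|^4 .$$
Let $V_0$ be an $\mathcal A$-valued solution of $\bar\partial V_0=\sigma^2\overline W/|F|^4$ that is smooth on $\overline{\mathbb D}$.

Let $k$ be an $\mathcal A$-valued polynomial with $k(0)=0$ and $\|k\|_1=1$. Factor $k=k_1k_2$, with $k_1$ scalar outer and $\|k_1\|_2=\|k_2\|_2=1$. Use the entrywise bilinear pairing on $\mathcal A$. By Green's formula, Cauchy–Schwarz and (11),
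$$
\begin{aligned}
\Big|\int_{\mathbb T}V_0\cdot k\Big|&=\Big|\int\partial(Y_{k_1}Y_{k_2})\cdot\overline W\,d\nu\Big|\\
&\le\int\sqrt{2\lambda}\,|F|^2\big(|\partial Y_{k_1}||Y_{k_2}|+|Y_{k_1}||\partial Y_{k_2}|\big)d\nu\le\frac{2\sqrt{12}}t<\frac7t .
\end{aligned}
$$
By the duality $L^\infty/H^\infty=(H^1_0)^*$, there is $V_1\in H^\infty(\mathcal A)$ with $|V_0-V_1|\le7/t$ on $\mathbb T$. Set
$$X=\sigma^2\overline F/|F|^2+(V_0-V_1)F.$$
This function is bounded and analytic, with $\|X\|_\infty\le8/t$. Antisymmetry gives $F\cdot X=\sigma^2$. ∎

### Upper bounds

Constants now depend only on $b$.

**Step 0: reduction to one point.** Put $a_j=(z-\xi_j)^{m_j}$, and fix polynomials $\chi_j$ divisible by $a/a_j$ with $\sum\chi_j=1$. Polynomial division gives
$$\|\Phi\|_{a_j}\lesssim\|\Phi\|_a,\qquad\|\chi_jG\|_a\lesssim\|G\|_{a_j}.$$
If $\Phi\cdot G_j=1$ for each $j$, then $\Phi\cdot\sum\chi_jG_j=1$. So, after rotating and rescaling, we may assume
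$$a=s^m,\qquad s=1-z,\qquad\Phi=P+s^m\widetilde\Phi,\qquad\|\Phi\|_a\le1,\qquad|\Phi|\ge\delta.$$

Since $|\widetilde\Phi(r)|\le(1-r^2)^{-1/2}$, we have $\Phi(r)\to P(1)$ as $r\to1$. Hence $\eta:=|P(1)|$ lies in $[\delta,1]$. Put
$$y=\overline{P(1)}/\eta,\qquad p=P\cdot y,\qquad g=\widetilde\Phi\cdot y,\qquad\psi=\Phi\cdot y=p+s^mg,\qquad w=\eta+s.$$
Then $p(1)=\eta$ and $\|g\|_2\le1$. On $\overline{\mathbb D}$ we have $\operatorname{Re}s\ge0$, and
$$|w|\ge\max(\eta,|s|),\qquad|p-w|\lesssim|s|,\qquad|P|\lesssim|w|.$$
Also, for each fixed $\gamma>\frac12$,
$$\big\||w|^{-\gamma}\big\|_2\asymp\eta^{1/2-\gamma}. \tag{12}$$

**Step 1: a rational approximate inverse of $\psi$.** Let
$$q_0=\frac1w\sum_{k<m}\Big(1-\frac pw\Big)^k,\qquad f_0=1-q_0\psi=\Big(1-\frac pw\Big)^m-q_0s^mg .$$
We claim that
$$
|q_0|\lesssim\frac1{|w|},\qquad\Big|\frac{f_0}{s^m}\Big|\lesssim\frac1{|w|^m}+\frac{|g|}{|w|},\qquad\|q_0\|_a\lesssim\eta^{-m-1/2}. \tag{13}
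$$
The first two bounds follow from $|1-p/w|\lesssim|s/w|\le1$.

For the third, note that $(w-p)/s$ is a polynomial of bounded degree and norm. So it suffices to treat
$$s^k/w^{k+1}=\eta^{-1}r_k(s/\eta),\qquad r_k(x)=x^k/(1+x)^{k+1}.$$
On $\operatorname{Re}x\ge0$, the function $r_k$ differs from its Taylor polynomial of degree $m-1$ by $O(|x|^m/|1+x|)$, as one sees by treating $|x|\le\frac12$ and $|x|>\frac12$ separately. Hence $s^k/w^{k+1}$ is a polynomial of degree less than $m$ and norm $O(\eta^{-m})$, plus $s^m\cdot O(\eta^{-m}/|w|)$. Now (12) gives the claim.

**Step 2: an approximate inverse with bounded error.** We use an analytic cut-off, in the spirit of those of Bourgain and Kislyakov.

On $\mathbb T$ write $u=|s^mg|=s^mk$, so that $\|k\|_2\le1$. Let $\mathbb P_+$ be the Riesz projection and $\mathbb P_-=1-\mathbb P_+$. The function $H_0=2\mathbb P_+u-\widehat u(0)\in H^2$ has real part $u$ on $\mathbb T$. We have
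$$\mathbb P_+u=s^m\mathbb P_+k+\mathbb P_+(s^m\mathbb P_-k),$$
and the last term is a polynomial of degree less than $m$. Therefore $H_0=p_1+s^mg_1$ with $\deg p_1<m$ and $\|p_1\|_2+\|g_1\|_2\lesssim1$.

On $\mathbb T$, $\operatorname{Re}p_1=u-\operatorname{Re}(s^mg_1)$ belongs to $sL^2$. This forces $\operatorname{Re}p_1(1)=0$. Put $H=H_0-p_1(1)$ and $h=|g|+|g_1|$. Then $\|h\|_2\lesssim1$, and
$$|s^mg|\le|H|\lesssim|s|+|s|^mh\quad\text{on }\mathbb T. \tag{14}$$

Either $\operatorname{Re}H>0$ in $\mathbb D$ or $H\equiv0$. Using principal square roots, define
$$\Omega=\big(\sqrt w+\sqrt H\big)^2,\qquad\theta=1-\frac\psi\Omega=\frac{2\sqrt w\sqrt H+H+(w-\psi)}\Omega .$$
Both roots have argument in $[-\pi/4,\pi/4]$, so $|\Omega|\ge|w|+|H|\ge\eta$. In particular $1/\Omega$ and $\theta$ belong to $H^\infty$.

On $\mathbb T$ we have $|w-\psi|\lesssim|s|+|s^mg|\le|\Omega|$, so $|\theta|\lesssim1$. By (14) we also have $|\theta|\lesssim\sqrt Z+Z$, where $Z=(|s|+|s|^mh)/|w|$. Hence $|\theta|^2\lesssim\min(1,Z)$.

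Set
$$q=\frac1\Omega\sum_{k<2m}\theta^k,\qquad f=\theta^{2m}=1-q\psi .$$
Both belong to $H^\infty$. Since $\min(1,x+x')^m\lesssim x^m+x'$ for $x,x'\ge0$, we get on $\mathbb T$
$$
|q|\lesssim\frac1{|w|},\qquad|f|\lesssim1,\qquad\Big|\frac f{s^m}\Big|\lesssim\frac1{|w|^m}+\frac h{|w|}. \tag{15}
$$

**Step 3: the solution.** Take $E$ from Lemma 5, put $\Lambda=t^{-1}\delta^{-2-t}$, and define
$$G=qy+fE.$$
Then $\Phi\cdot G=q\psi+f=1$ and $\|G\|_\infty\lesssim\Lambda$. Since $q-q_0=qf_0-q_0f$, we have
$$G=q_0y+s^m\widetilde G,\qquad\widetilde G=\frac{(qf_0-q_0f)\,y+fE}{s^m}.$$

The function $s^m\widetilde\Phi=\Phi-P$ is uniformly bounded, so Lemma 5 gives $|E|\lesssim\Lambda\big(|w|^{1+t}+|s^m\widetilde\Phi|\big)$ on $\mathbb T$. Multiply the first term by the last bound in (15), and use $|f|\lesssim1$ for the second. Together with (13), this gives
$$|\widetilde G|\lesssim|w|^{-m-1}+\eta^{-2}h+\Lambda\big(|w|^{1+t-m}+h+|\widetilde\Phi|\big)\quad\text{on }\mathbb T .$$
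The function $\widetilde G$ is a bounded analytic function divided by the outer function $s^m$. By Smirnov's theorem it lies in $H^2(\ell^2)$. Using (12), (13) and $\eta^{-2}\le\Lambda$, we conclude that
$$\|G\|_a\lesssim\eta^{-m-1/2}+\Lambda\Big(1+\big\||w|^{1+t-m}\big\|_2\Big),$$
uniformly in $t\in(0,1]$.

If $m=1$, take $t=1/\log(e/\delta)$. Then $\|G\|_a\lesssim\delta^{-2}\log(e/\delta)$.

If $m\ge2$, take $t=\frac14$. By (12) and $\eta\ge\delta$,
$$\|G\|_a\lesssim\eta^{-m-1/2}+\delta^{-9/4}\eta^{7/4-m}\lesssim\delta^{-m-1/2}.$$

### Lower bounds

Return to general $a$, and rotate so that $1$ is a zero of multiplicity $m$. Let $w=\eta+s$ with $0<\eta\le1$, and let $\Phi=(cw,0,0,\dots)$. For a small constant $c$ we have $\|M_\Phi\|\le1$ and $|\Phi|\ge c\eta$. The first entry of every solution is $1/(cw)$. Since
$$\frac1w=\sum_{k<m}\frac{(-s)^k}{\eta^{k+1}}+\frac{(-s)^m}{\eta^mw},$$
estimate (12) gives
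$$\|1/w\|_a\gtrsim\|1/w\|_{s^m}\gtrsim\eta^{-m-1/2}.$$
Thus $\mathfrak c_b(\delta)\gtrsim\delta^{-m-1/2}$.

Finally, let $F\in H^\infty(\ell^2)$ satisfy $\delta\le|F|\le1$. Fix $\zeta\in\mathbb T$ with $a(\zeta)\ne0$, and fix closed discs centred at the $\xi_j$ that avoid $\zeta$. As $\tau\to1^-$, the automorphisms
$$\varphi_\tau(z)=\frac{z-\tau\zeta}{1-\tau\bar\zeta z}$$
tend to $-\zeta$ uniformly on these discs.

Given $r<1$, take $\tau$ so close to $1$ that $\Phi=F(r\varphi_\tau)$ is analytic and bounded by $1$ on $\mathbb D$ and on the discs. By Cauchy's estimates, its Hermite interpolant $P$ at the zeros of $a$ is uniformly bounded. By the maximum principle, so is $(\Phi-P)/a$. Hence $\|M_\Phi\|\le C$, where $C\ge1$ depends only on $b$.

If $G$ solves the corona problem for $\Phi/C$, then $C^{-1}G\circ\varphi_\tau^{-1}$ solves it for $F(r\,\cdot)$, with supremum norm at most $\|M_G\|$. Letting $r\to1$ and using normal families gives $\mathfrak c(\delta)\le\mathfrak c_b(\delta/C)$. This completes the proof of Theorem 3. ∎
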